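\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathpazo}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep, label={\rm(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\scal}[2]{\left\langle {#1},{#2} \right\rangle}
\newcommand{\menge}[2]{\{{#1}~\big|~{#2}\}}
\newcommand{\argmin}{\operatorname{argmin}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cdom}{\operatorname{\overline{dom}}}
\newcommand{\env}{\operatorname{env}^{\gamma}_{\theta}}
\newcommand{\benv}{\overleftarrow{\operatorname{env}}^{\gamma}_{\theta}}
\newcommand{\fenv}{\overrightarrow{\operatorname{env}}^{\gamma}_{\theta}}

\begin{document}

\title{The two limits of Bregman--Moreau regularization\\ from one inequality}
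\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Replacing the squared norm in Moreau's envelope by a Bregman distance
produces a left and a right envelope, each with its own proximity operator.
In 2017, Bauschke, Dao, and Lindstrom described their limits as the parameter
tends to $0$ and to $+\infty$.
We give a short, self-contained proof of these theorems. Exchanging the
function with the Bregman distance turns one limit into the other, so a single
elementary penalty argument settles both limits for both envelopes.
It needs no subdifferentials or optimality conditions, and it dispenses with
three of the four standing assumptions on the distance.
Some of the original assertions require a domain condition; we supply these
conditions and show by examples that they cannot be omitted.
\end{abstract}

\section{Introduction}

Our setting is the Euclidean space $X:=\RR^J$. We write $\Gamma_0(X)$ for the
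proper lower semicontinuous convex functions on $X$, and we fix
\begin{equation}
\boxed{\text{$f\in\Gamma_0(X)$ of Legendre type,\quad
$U:=\operatorname{int}\dom f$,\quad
$\theta\in\Gamma_0(X)$ with $U\cap\dom\theta\neq\varnothing$.}}
\end{equation}
Legendre type means that $f$ is differentiable and strictly convex on $U$, and
that $\|\nabla f(y)\|\to+\infty$ as $y\in U$ tends to a boundary point of $U$
\cite[Section~26]{Roc70}. The \emph{Bregman distance} \cite{Bre67} is the
nonnegative function
\begin{equation}
D_f(x,y):=\begin{cases}
f(x)-f(y)-\scal{\nabla f(y)}{x-y}, &\text{if $y\in U$;}\\
+\infty, &\text{otherwise.}
\end{cases}
\end{equation}
For $\gamma>0$, the \emph{left} and \emph{right Bregman--Moreau envelopes} are
\begin{equation}
\benv(y):=\inf_{x\in X}\big(\theta(x)+\tfrac1\gamma D_f(x,y)\big)
\quad\text{and}\quad
\fenv(x):=\inf_{y\in X}\big(\theta(y)+\tfrac1\gamma D_f(x,y)\big).
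\end{equation}
They go back to \cite{BCN06} for $\gamma=1$, and Kan and Song \cite{KS} treated
the left envelope as $\gamma\downarrow0$. To handle the two sides together, fix
a point $w\in U$ and put
\begin{equation}
\boxed{(d,\env):=\begin{cases}
\big(D_f(\cdot,w),\,\benv\big) &\text{in the \emph{left case};}\\
\big(D_f(w,\cdot),\,\fenv\big) &\text{in the \emph{right case}.}
\end{cases}}
\end{equation}
In either case $\env(w)$ is the infimum of $\theta+d/\gamma$. The minimizer
$p_\gamma$ of this function is the value at $w$ of the left or right
\emph{proximity operator} of $\gamma\theta$. The minimizer of $d$ over a closed
convex set meeting $U$ is the left or right \emph{Bregman projection} of $w$
onto that set.

Bauschke, Dao, and Lindstrom \cite{BDL18} make four further assumptions:
$f$ is twice continuously differentiable on $U$ (\textbf{A1}); $D_f$ is jointly
convex (\textbf{A2}); and, for $x\in U$, the function $D_f(x,\cdot)$ is strictly
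convex on $U$ (\textbf{A3}) and coercive (\textbf{A4}). Here \emph{coercive}
means tending to $+\infty$ at infinity. Of these, we retain only the following:
\begin{equation}
\boxed{\text{in the right case, \textbf{A3} holds.}}
\end{equation}
The main results of \cite{BDL18}, Theorems~3.3 and~3.5 there, read as follows.
\begin{itemize}
\item If $\theta+d/\mu$ is coercive for some $\mu>0$, then, as
$\gamma\downarrow0$,
\begin{equation}\label{e:three}
\env(w)\uparrow\theta(w),\qquad
\theta(p_\gamma)\uparrow\theta(w),\qquad
d(p_\gamma)/\gamma\to0.
\end{equation}
\item If $\theta$ is coercive, then $(p_\gamma)_{\gamma>0}$ is bounded, and its
cluster points as $\gamma\uparrow+\infty$ minimize $\theta$. It converges to the
minimizer of $\theta$ if there is only one, and to the Bregman projection of $w$
onto $\argmin\theta$ if $\argmin\theta\subseteq U$.
\end{itemize}

Two corrections are needed, because these statements are false in degenerate
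cases. First, the last two limits in \eqref{e:three} can fail when
$\theta(w)=+\infty$; the proof in \cite{BDL18} treats this value as finite.
Second, cluster points lie in $\overline U$, so they cannot minimize $\theta$
unless $\argmin\theta$ meets $\overline U$. We claim no priority for noticing
that domains matter. Conditions on domains appear in the extension of
\cite{BDL18} to generalized Bregman distances by Burachik, Dao, and Lindstrom
\cite{BDL21}, and the role of $\dom f$ is the theme of Themelis and
Wang~\cite{TW25}.

\emph{Our aim is to derive both theorems, on both sides, from the inequality
that defines $p_\gamma$.} The idea is that
\begin{equation}\label{e:swap}
\text{$p_\gamma$ minimizes both $d+\gamma\theta$ and $\theta+\tfrac1\gamma d$.}
\end{equation}
Each limit therefore concerns minimizers of $g+\varepsilon h$ as
$\varepsilon\downarrow0$, where $(g,h)$ is $(d,\theta)$ or $(\theta,d)$.
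Such minimizers approach points that minimize first $g$ and then $h$. This
principle is classical: it underlies penalty methods \cite{FM68}, Attouch's
viscosity selection \cite{Att96}, and the convergence of central paths
\cite{ISC99}. Our contribution is to use it twice through \eqref{e:swap}, in a
form that allows both functions to take the value $+\infty$. We prove that form
in full.

No result of \cite{BDL18} is used. Beyond compactness, the gradient inequality
$D_f\geq0$, and the definitions, we rely on two textbook facts: $\nabla f$ is
continuous on $U$ \cite[Theorem~25.5]{Roc70}, and
\begin{equation}\label{e:segment}
(\forall z\in\cdom f)(\forall u\in U)(\forall t\in\left]0,1\right])\quad
(1-t)z+tu\in U
\end{equation}
\cite[Theorem~6.1]{Roc70}. Here $\cdom$ denotes the closure of the domain; by
\eqref{e:segment}, $\cdom f=\overline U$. The arrows $\uparrow$ and $\downarrow$
denote monotone, not necessarily strictly monotone, convergence.

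Section~\ref{s:basic} establishes what we need to know about $d$.
Section~\ref{s:asymp} proves the main results (Theorems~\ref{t:zero}
and~\ref{t:infty}). Section~\ref{s:ex} contains the counterexamples and a
comparison with the original proof.

\section{Basic properties}\label{s:basic}

The following properties are well known (see, e.g., \cite[Section~3]{BB97} for
those of $d$). Once they are in hand, the left and right cases need no longer be
distinguished.

\begin{lemma}\label{l:d}
In both cases:
\begin{enumerate}
\item\label{l:d1} $U\subseteq\dom d\subseteq\overline U$, $d$ is convex, and $d$
is continuous and strictly convex on $U$.
\item\label{l:d2} $d$ is coercive, and $w$ is its only zero.
\item\label{l:d3} $d$ is lower semicontinuous.
\item\label{l:d4} $\inf\theta(U)=\inf\theta(\dom d)=\inf\theta(\overline U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a closed ball $B\subseteq U$ with centre $w$ and radius $r>0$.

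\ref{l:d1}: In the left case, $d$ is $f$ plus an affine function. In the right
case, $\dom d=U$; use \textbf{A3} and the continuity of $\nabla f$.

\ref{l:d2}: Since $d\geq0=d(w)$, strict convexity excludes a second zero in $B$.
Thus $d$ has a minimum $c>0$ on the boundary of $B$, and convexity gives
$d(z)\geq c\|z-w\|/r$ for $z\notin B$.

\ref{l:d3}: In the left case, this is inherited from $f$. In the right case, it
suffices to show that $d(y)\to+\infty$ as $y\in U$ tends to a boundary point of
$U$. For $\|v\|\leq r$,
\[
0\leq D_f(w+v,y)=d(y)+f(w+v)-f(w)-\scal{\nabla f(y)}{v}.
\]
Hence $d(y)\geq r\|\nabla f(y)\|+f(w)-\max f(B)\to+\infty$.

\ref{l:d4}: Let $z\in\overline U$ and $u\in U\cap\dom\theta$. By
\eqref{e:segment} and convexity, $\inf\theta(U)\leq(1-t)\theta(z)+t\theta(u)$ for
$0<t<1$. Letting $t\downarrow0$ gives $\inf\theta(U)\leq\inf\theta(\overline U)$.
Now use the inclusions in \ref{l:d1}.
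\end{proof}

The function $\theta+d/\gamma$ is thus proper and lower semicontinuous. Whenever
it is coercive, it has a minimizer $p_\gamma$, at which $\theta$ and $d$ are
finite. (The minimizer is unique and lies in $U$ \cite{BCN06}, but we use neither
fact: our proofs apply to any choice of minimizers.) Since $d\geq 0=d(w)$,
\begin{equation}\label{e:sandwich}
\theta(p_\gamma)\leq\theta(p_\gamma)+d(p_\gamma)/\gamma=\env(w)\leq\theta(w).
\end{equation}

This already yields the one other theorem of \cite{BDL18}. We include it for
completeness; Section~\ref{s:asymp} does not depend on it.

\begin{theorem}[{see \cite[Theorem~2.20]{BDL18}}]\label{t:min}
If $\theta+d/\gamma$ is coercive, then these five statements are equivalent:
\begin{enumerate}
\item\label{m1} $w\in\argmin\theta$;
\item\label{m2} $w\in\argmin\env$;
\item\label{m3} $p_\gamma=w$;
\item\label{m4} $\theta(p_\gamma)=\theta(w)$;
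\item\label{m5} $\env(w)=\theta(w)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{m1}$\Rightarrow$\ref{m2}: For every $z\in X$, we have
$\env(w)\leq\theta(w)=\inf\theta(X)\leq\env(z)$.

\ref{m2}$\Rightarrow$\ref{m3}: Since $\env\leq\theta$ on $U$,
Lemma~\ref{l:d}\ref{l:d4} gives $\env(w)\leq\inf\theta(U)\leq\theta(p_\gamma)$.
By \eqref{e:sandwich}, $d(p_\gamma)=0$, so $p_\gamma=w$.

\ref{m3}$\Rightarrow$\ref{m4}$\Rightarrow$\ref{m5}: The first step is trivial,
and the second follows from \eqref{e:sandwich}.

\ref{m5}$\Rightarrow$\ref{m1}: Here $\theta(w)$ is finite. Let $z\in\dom\theta$
and $z_t:=w+t(z-w)$. As $t\downarrow0$,
\[
0\leq d(z_t)\leq D_f(z_t,w)+D_f(w,z_t)=t\scal{\nabla f(z_t)-\nabla f(w)}{z-w}=o(t).
\]
Hence
$\theta(w)\leq\theta(z_t)+d(z_t)/\gamma\leq\theta(w)+t\big(\theta(z)-\theta(w)\big)+o(t)$,
which forces $\theta(z)\geq\theta(w)$.
\end{proof}

\section{Asymptotic behaviour}\label{s:asymp}

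Here is the selection principle in the form we need. It involves no convexity.
The monotonicity step is the usual one for penalty methods \cite{FM68}, and the
last step is the viscosity argument of \cite{Att96}.

\begin{lemma}\label{l:select}
Let $g,h\colon X\to\left]-\infty,+\infty\right]$ be lower semicontinuous, with
$g$ coercive and $\dom g\cap\dom h\neq\varnothing$. Let $\mu>0$, suppose that
$x_\varepsilon$ minimizes $g+\varepsilon h$ for each
$\varepsilon\in\left]0,\mu\right]$, and set
\[
S:=\menge{z\in X}{g(z)\leq\inf g(\dom h)}.
\]
Then $(x_\varepsilon)_{0<\varepsilon\leq\mu}$ is bounded, and each of its cluster
points $q$ as $\varepsilon\downarrow0$ satisfies
\[
q\in S\cap\cdom h
\quad\text{and}\quad
h(x_\varepsilon)\uparrow h(q)=\min h(S)\in\left]-\infty,+\infty\right].
\]
\end{lemma}
\begin{proof}
Both $g$ and $h$ are finite at $x_\varepsilon$, and minimality says that
\begin{equation}\label{e:key}
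(\forall z\in X)\quad
g(x_\varepsilon)-g(z)\leq\varepsilon\big(h(z)-h(x_\varepsilon)\big).
\end{equation}
For $0<\delta<\varepsilon\leq\mu$, two applications of \eqref{e:key} give
\[
\delta\big(h(x_\delta)-h(x_\varepsilon)\big)
\leq g(x_\varepsilon)-g(x_\delta)
\leq\varepsilon\big(h(x_\delta)-h(x_\varepsilon)\big),
\]
so both differences are nonnegative. Thus $h(x_\varepsilon)$ increases and
$g(x_\varepsilon)$ decreases as $\varepsilon\downarrow0$. In particular,
$g(x_\varepsilon)\leq g(x_\mu)$, and the net is bounded because $g$ is coercive.

Let $q$ be a cluster point; clearly $q\in\cdom h$. For $z\in\dom h$,
\eqref{e:key} gives
$g(x_\varepsilon)\leq g(z)+\varepsilon\big(h(z)-h(x_\mu)\big)$, so
$g(q)\leq g(z)$ by lower semicontinuity. Hence $q\in S$.

For $z\in S$, the left side of \eqref{e:key} is nonnegative, so
$h(x_\varepsilon)\leq h(z)$. By lower semicontinuity again,
\[
h(q)\leq\lim_{\varepsilon\downarrow0}h(x_\varepsilon)\leq\inf h(S)\leq h(q).
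\qedhere
\]
\end{proof}

The first reading of \eqref{e:swap} gives the limit at $0$. When $\theta(w)$ is
finite, items \ref{z1}--\ref{z3} below contain all of \eqref{e:three}.

\begin{theorem}[{see \cite[Proposition~3.2 and Theorem~3.3]{BDL18}}]\label{t:zero}
Suppose that $\theta+d/\mu$ is coercive for some $\mu>0$. Then, as
$\gamma\downarrow0$:
\begin{enumerate}
\item\label{z1} $\env(w)\uparrow\theta(w)$.
\item\label{z2} If $w\in\cdom\theta$, then $p_\gamma\to w$ and
$\theta(p_\gamma)\uparrow\theta(w)$.
\item\label{z3} If $w\in\dom\theta$, then $d(p_\gamma)/\gamma\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $d\geq0$, the function $\theta+d/\gamma$ increases as $\gamma$ decreases.
So does its infimum $\env(w)$, and $p_\gamma$ exists for $\gamma\leq\mu$. Apply
Lemma~\ref{l:select} with $(g,h,\varepsilon)=(d,\theta,\gamma)$.

If $w\in\cdom\theta$, then $\inf d(\dom\theta)=0$ by continuity of $d$ at $w$,
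so $S=\{w\}$. This proves \ref{z2}, and \eqref{e:sandwich} then gives \ref{z1}
and \ref{z3}.

If $w\notin\cdom\theta$, take a cluster point $q\in S\cap\cdom\theta$. Then
$q\neq w$, so $d(p_\gamma)\geq d(q)>0$ and
$\env(w)\geq\theta(p_\mu)+d(q)/\gamma\to+\infty=\theta(w)$.
\end{proof}

The second reading gives the limit at $+\infty$.

\begin{theorem}[{see \cite[Theorem~3.5]{BDL18}}]\label{t:infty}
Suppose that $\theta$ is coercive, and let $C$ be the set of minimizers of
$\theta$ over $\overline U$. Then $(p_\gamma)_{\gamma>0}$ is bounded, and each
cluster point as $\gamma\uparrow+\infty$ lies in $C$ and minimizes $d$ over $C$.
In particular, as $\gamma\uparrow+\infty$:
\begin{enumerate}
\item\label{i1} If $\argmin\theta$ meets $\overline U$, then every cluster point
lies in $\argmin\theta$. Otherwise none does.
\item\label{i2} If $\argmin\theta=\{q\}$ with $q\in\overline U$, then
$p_\gamma\to q$.
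\item\label{i3} If $\argmin\theta\subseteq U$, then $p_\gamma$ converges to the
Bregman projection of $w$ onto $\argmin\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every $\theta+d/\gamma$ is coercive, so $p_\gamma$ exists for all $\gamma>0$.
Lemma~\ref{l:select} bounds it for $\gamma\leq1$ with
$(g,h,\varepsilon)=(d,\theta,\gamma)$, and for $\gamma\geq1$ with
$(g,h,\varepsilon)=(\theta,d,1/\gamma)$. In the latter application,
Lemma~\ref{l:d}\ref{l:d1} and \ref{l:d4} give
\[
S\cap\cdom d=\menge{z\in\overline U}{\theta(z)\leq\inf\theta(\overline U)}=C.
\]
So each cluster point lies in $C$ and minimizes $d$ over $S$, hence over $C$.

If $\argmin\theta$ meets $\overline U$, then $C=\overline U\cap\argmin\theta$;
otherwise $C\subseteq\overline U$ misses $\argmin\theta$. This gives \ref{i1}
and, since a bounded net with only one cluster point converges, \ref{i2}. In
\ref{i3}, $\argmin\theta$ is nonempty by coercivity, so it equals $C$. On this
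convex subset of $U$ the function $d$ is strictly convex. Its only minimizer
there, the Bregman projection, is therefore the only cluster point.
\end{proof}

\section{Examples and comparison}\label{s:ex}

The examples below, in which $X=\RR$, satisfy all the hypotheses printed in
\cite[Theorems~3.3 and~3.5]{BDL18}, respectively. They show that none of our
added domain conditions can be dropped.

\begin{example}[Energy]
Let $f(z)=z^2/2$ and $w=0$, so that $d(z)=z^2/2$ in both cases.
\begin{enumerate}
\item If $\theta$ is the indicator function of $[1,2]$, then $p_\gamma=1$ and
$\theta(p_\gamma)=0$ for all $\gamma$, whereas $\theta(w)=+\infty$. Thus
Theorem~\ref{t:zero}\ref{z2} fails without $w\in\cdom\theta$.
\item If $\theta(z)=-\ln z$ for $z>0$ and $\theta(z)=+\infty$ otherwise, then
$p_\gamma=\sqrt\gamma$ and $d(p_\gamma)/\gamma=1/2$ for all $\gamma$. Thus
Theorem~\ref{t:zero}\ref{z3} does not extend even to $w\in\cdom\theta$.
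\end{enumerate}
\end{example}

\begin{example}[Boltzmann--Shannon entropy]
Let $f(z)=z\ln z-z$ on $\left[0,+\infty\right[$, let $w>0$, and let
$\theta(z)=|z+1|$. Setting the derivative of $\theta+d/\gamma$ to zero gives
$p_\gamma=we^{-\gamma}$ in the left case and $p_\gamma=w/(1+\gamma)$ in the
right case. Both tend to $0$ as $\gamma\uparrow+\infty$. This agrees with
$C=\{0\}$, but $\argmin\theta=\{-1\}$.
\end{example}

\begin{remark}[What has been simplified]
In \cite{BDL18} the two limits are reached by different arguments, each written
out for the left case and to be adapted for the right.

For $\gamma\downarrow0$, an affine minorant of $\theta$ and a Cauchy--Schwarz
estimate give $p_\gamma\to w$ (Lemma~3.1 and Proposition~3.2 there), and the
monotonicity of $\theta(p_\gamma)$ is quoted separately (Proposition~2.15).
Here monotonicity comes first and supplies the lower bound $\theta(p_\mu)$, so
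no minorant is needed.

For $\gamma\uparrow+\infty$, convergence of values is established first
(Propositions~2.2 and~3.4). The projection is then identified by passing to the
limit in a variational inequality. That step needs $p_\gamma\in U$ and the
first-order characterizations of proximity operators and projections
(Propositions~2.7 and~2.16, Corollary~2.18). These rest on \cite{BCN06} and, in
the right case, involve $\nabla^2f$. Here the step is replaced by the
observation that a point with no larger value of $\theta$ than $p_\gamma$ cannot
have a smaller value of $d$, which is the last paragraph of the proof of
Lemma~\ref{l:select}. The same paragraph, with $\theta$ and $d$ exchanged,
proves $\theta(p_\gamma)\uparrow\theta(w)$.
\end{remark}

\end{document}
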